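# Vanishing distance and finite diameter for right-invariant metrics on diffeomorphism groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which Besov and Triebel–Lizorkin norms on vector fields induce vanishing geodesic distance on the diffeomorphism group. The distance vanishes exactly when the space embeds neither into $L^\infty$ nor into $W^{1,1}_{\rm loc}$. In particular it can vanish at order one, which never happens for Sobolev norms. We also decide when the diameter is finite on spheres and on all closed manifolds of dimension at least five. For spheres this proves a conjecture of Bauer and Maor. The $H^1$ metric is shown to have finite diameter on every closed manifold of dimension at least two.

## 1. Introduction

Let $M$ be a connected smooth $n$-manifold without boundary. Let $G$ be the group of time-one maps of compactly supported smooth isotopies of $M$ starting at the identity. A norm on compactly supported vector fields defines the right-invariant geodesic distance

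$$\operatorname{dist}(g_0,g_1)=\inf\int_0^1\|\partial_tg_t\circ g_t^{-1}\|\,dt,$$

where the infimum is over smooth paths from $g_0$ to $g_1$.

### Previous results

Michor and Mumford [MM] proved that the distance vanishes for $L^2$ and is positive for $H^1$. Bauer, Bruveris, Harms and Michor [BBHM] proved that the $H^s$ distance vanishes on $\mathbb R\times N$ for $s<1/2$, and on $S^1\times N$ for $s\le1/2$, with $N$ compact. They also proved positivity for $s>1/2$ in dimension one.

After further work in [BBM, BHP, JM1], Jerrard and Maor [JM2] settled the Sobolev scale:

> The $W^{s,p}$ distance vanishes if $s<1$ and $sp\le n$, and is positive otherwise.

Bauer and Maor [BM] refined this dichotomy by studying the diameter of $G$ for closed $M$. They proved that it is infinite for $s\ge1+n/p$, and finite for $M=S^n$ and $s<1+1/p$. They conjectured finiteness on spheres for all $s<1+n/p$, and asked what happens on other closed manifolds.

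### New results

Throughout, $A$ is a Besov space $B^s_{p,q}(\mathbb R^n)$ or a Triebel–Lizorkin space $F^s_{p,q}(\mathbb R^n)$, with

$$s>0,\qquad 1\le p<\infty,\qquad 1\le q\le\infty .$$

This includes $H^s$, and $W^{s,p}$ for $p>1$. In Theorems A and C, vector fields on $M$ carry an $A$-norm, as defined in Section 2.

**Theorem A.** *The distance vanishes identically on $G$ if $A$ embeds neither into $L^\infty$ nor into $W^{1,1}_{\rm loc}$. Otherwise it is positive between distinct points. Explicitly, it vanishes if and only if both conditions in the relevant row hold.*

| Space | First condition | Second condition |
|---|---|---|
| $B^s_{p,q}$ | $sp<n$, or $sp=n$ and $q>1$ | $s<1$, or $s=1$ and $q>\min(p,2)$ |
| $F^s_{p,q}$ | $sp<n$, or $sp=n$ and $p>1$ | $s<1$, or $s=1$ and $q>2$ |

The main new case is $s=1$. For example, when $n\ge2$ the distance is positive for $B^1_{2,2}=H^1$ and vanishes for every $B^1_{2,q}$ with $q>2$. These norms dominate every $H^s$ norm with $s<1$. The squeezing used in [JM1, JM2] no longer has small cost for them, and we supplement it with a construction acting on many scales at once.

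Riemannian metrics can also collapse arbitrarily close to $H^1$.

**Theorem B.** *Let $M=\mathbb R^n$ with $n\ge2$, and let $\|u\|^2=\int a(\xi)|\hat u(\xi)|^2d\xi$, where $a$ is positive, measurable and locally bounded. If $a(\xi)=o(|\xi|^2)$ as $|\xi|\to\infty$, then the distance vanishes identically.*

The next theorem describes what happens when the distance does not collapse.

**Theorem C.** *Let $M$ be closed and $n\ge2$.*

1. *The diameter of $G$ is infinite if $s\ge1+n/p$. It is also infinite if $A\subset L^\infty$ and $\pi_1(M)$ is infinite.*
2. *If $s<1+n/p$, the diameter is finite in each of these cases:*
   - *(a) $M=S^n$;*
   - *(b) $A\not\subset L^\infty$ and $n\notin\{2,4\}$;*
   - *(c) $A\not\subset L^\infty$ and $s<1+1/p$;*
   - *(d) $\pi_1(M)$ is finite and $n\ge5$.*

For Sobolev norms, the first assertion of part 1 is due to [BM]. Part 2(a) proves their conjecture. Part 2(c) covers $H^1$ on every closed manifold with $n\ge2$.

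**Corollary.** *Let $M$ be a sphere of dimension $n\ge2$ or any closed manifold of dimension $n\ge5$, and let $1<p<\infty$. The $W^{s,p}$ diameter of $G$ is*

- *zero if $s<1$ and $sp\le n$;*
- *infinite if $s\ge1+n/p$, or if $sp>n$ and $\pi_1(M)$ is infinite;*
- *finite and positive in all other cases.*

Theorem C leaves some cases in dimensions $2$, $3$ and $4$ undecided.

The common tool is a covering inequality, Proposition 1. It develops the scheme of splitting, squeezing and transporting from [JM1, JM2] into a bound that is uniform over all embedded balls, however distorted.

## 2. Preliminaries

A norm on compactly supported vector fields is an *$A$-norm* if, for every chart $\kappa$ with domain $V$:

- for each compact $K\subset V$, we have $\|u\|\le C_K\|\kappa_*u\|_A$ whenever $\operatorname{supp}u\subset K$;
- for each $\chi\in C_c^\infty(V)$, we have $\|\kappa_*(\chi u)\|_A\le C_\chi\|u\|$ for all $u$.

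The usual norms defined by charts and partitions of unity have these properties, by the multiplier and diffeomorphism theorems [Tr1, 4.2.2 and 4.3.2].

We fix a complete Riemannian metric on $M$ and write $N_\rho E$ for the open $\rho$-neighbourhood of $E$. For open $U\subset M$, let $G(U)$ be the group of time-one maps of isotopies compactly supported in $U$. A *ball* is any open subset of $M$ diffeomorphic to $\mathbb R^n$.

We use the following known results.

**Embeddings** [ST]. The first condition in the table is equivalent to $A\not\subset L^\infty$. Put $q_*=\min(p,2)$ for $B$-spaces and $q_*=2$ for $F$-spaces. If $s>1$, or if $s=1$ and $q\le q_*$, then $A\subset F^1_{p,2}\subset W^{1,p}$.

**Atomic estimates** [Tr2, Theorem 1.19]. Let $f=\sum_{k\ge0}f_k$ be a finite sum of functions in $C_c^\infty(\mathbb R^n)$ such that

$$|\partial^\alpha f_k|\le a_k2^{k(|\alpha|-s)}\qquad(|\alpha|\le\lfloor s\rfloor+1).$$

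Put $S_k=\operatorname{supp}f_k+2^{1-k}[-1,1]^n$. Then

$$\|f\|_{B^s_{p,q}}\le C\big\|(a_k|S_k|^{1/p})_k\big\|_{\ell^q},\qquad
\|f\|_{F^s_{p,q}}\le C\big\|\,\|(a_k1_{S_k})_k\|_{\ell^q}\big\|_{L^p}.\tag{1}$$

To obtain this form, cut $f_k$ into atoms with a partition of unity at scale $2^{-k}$. No moment conditions are required, since $s>0$ and $p,q\ge1$.

In particular, suppose $f$ is supported in $m$ cubes of side $2r\le2$ and $|\partial^\alpha f|\le ar^{1-|\alpha|}$ for $|\alpha|\le\lfloor s\rfloor+1$. Then

$$\|f\|_A\le Ca\,m^{1/p}r^{\omega},\qquad \omega:=1+n/p-s.\tag{2}$$

**Fragmentation** [Ba, Lemma 2.1.8]. If $U$ is a union of open sets $U_i$, then the groups $G(U_i)$ generate $G(U)$.

**Bounded fragmentation** [BIP, Ts1, Ts2]. If $M$ is closed and $n\notin\{2,4\}$, there is $N(M)$ such that every $g\in G$ is a product of at most $N(M)$ elements, each lying in $G(B)$ for some ball $B$. Indeed, Tsuboi proves that every element is a product of boundedly many conjugates of any given nontrivial element and its inverse. The balls depend on $g$, with no control on their shape. We use this result only for Theorem C, parts 2(b) and 2(d).

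## 3. A covering inequality

In this section $\ell:G\to[0,\infty)$ is any function satisfying

$$\ell(\mathrm{id})=0,\qquad \ell(g^{-1})=\ell(g),\qquad \ell(gh)\le\ell(g)+\ell(h).$$

Afterwards we take $\ell(g)=\operatorname{dist}(\mathrm{id},g)$.

Define the *cost* of an open set by $c(U)=\sup_{g\in G(U)}\ell(g)$. For any set $E$, let $c(E)$ be the infimum of $c(U)$ over open $U\supset E$.

The cost is monotone. It is subadditive on disjoint open sets and on disjoint compact sets. The cost of an open set is the supremum of the costs of its compact subsets. Conjugation gives

$$c(E)\le c(h(E))+2\ell(h)\qquad(h\in G).\tag{3}$$

An *arc system* is a finite disjoint union of smoothly embedded compact arcs. A *ball system* is a finite disjoint union of balls. Put

$$\tau=\sup\{c(\Gamma):\Gamma\text{ is an arc system}\}.$$

A *slide* is a compactly supported diffeomorphism of $\mathbb R^n$ that changes only one coordinate. Write it as $g(x,y)=(\gamma(x,y),y)$, with $x\in\mathbb R$ and $y\in\mathbb R^{n-1}$. For smooth $\theta:\mathbb R^{n-1}\to[0,1]$, set

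$$g_\theta(x,y)=\big(x+\theta(y)(\gamma(x,y)-x),\,y\big).\tag{4}$$

This is again a slide, since $1-\theta+\theta\,\partial_x\gamma>0$.

**Proposition 1.** *If a ball system $W$ is covered by open sets $U_1,\dots,U_m$, then*

$$c(W)\le C_n(\tau+\sigma),\qquad \sigma:=\sum_i c(U_i),$$

*where $C_n$ depends only on $n$.*

**Proof.** If $n=1$, each compact subset of $W$ lies in an arc system, so $c(W)\le\tau$. Assume $n\ge2$.

Call an open set *fine* if it is a finite disjoint union of open pieces, each contained in some $U_i$. Assign each piece to one such $U_i$. An isotopy supported in a fine set $V$ then splits into one factor for each $i$. Hence

$$c(V)\le\sigma\qquad\text{for every fine }V.\tag{5}$$

Identify every component of $W$ with $\mathbb R^n$. All constructions below are performed simultaneously in all components. By the Lebesgue number lemma, every sufficiently small subset of a fixed bounded coordinate region lies in some $U_i$.

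*Step 1: thin tubes.* Fix $R>0$. Let $Q_a\subset\mathbb R^{n-1}$ be finitely many disjoint closed cubes that meet $[-R,R]^{n-1}$, with centres $y_a$. We claim that if the cubes are small enough, depending on $R$, then

$$c(\Pi)\le\tau+4\sigma,\qquad \Pi:=[-R,R]\times\bigcup_aQ_a.$$

Choose slightly larger disjoint open cubes $Q_a'$. Choose a vector field $Y$ on $\mathbb R^{n-1}$, supported in their union, with $Y(y)=y_a-y$ on $Q_a$. Choose $\beta_1,\beta_2\in C_c^\infty((-R-1,R+1))$ with $\beta_1+\beta_2=1$ on $[-R,R]$, each supported in a finite disjoint union of short open intervals.

The two fields $(0,\beta_i(x)Y(y))$ commute, and each is supported in a fine set. The composition $h_t$ of their time-$t$ flows therefore satisfies $\ell(h_t)\le2\sigma$ for every $t$. For $t\ge0$ we have

$$h_t(x,y)=(x,\,y_a+e^{-t}(y-y_a))\qquad\text{on }[-R,R]\times Q_a.$$

For large $t$, the set $h_t(\Pi)$ thus lies in any prescribed neighbourhood of the arc system $\bigcup_a[-R,R]\times\{y_a\}$. The claim follows from (3).

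*Step 2: slides.* Let $g$ be a slide supported in $(-R,R)^n$. Choose smooth functions $\theta_1,\dots,\theta_{2^{n-1}}\ge0$ on $\mathbb R^{n-1}$ whose sum is at most $1$ and equals $1$ on $[-R,R]^{n-1}$. We can require each to be supported in a family of cubes as in Step 1: take a partition of unity on a fine lattice and group its members by the parities of their indices.

Put $\Theta_i=\theta_1+\dots+\theta_i$ and $\Theta_0=0$. The isotopy

$$t\mapsto g_{\Theta_{i-1}+t\theta_i}\circ g_{\Theta_{i-1}}^{-1},\qquad 0\le t\le1,$$

is supported in $[-R,R]\times\operatorname{supp}\theta_i$. The endpoints of these isotopies compose to $g$. By Step 1,

$$\ell(g)\le2^{n-1}(\tau+4\sigma).$$

This bound is independent of $R$.

*Step 3: contraction.* Let $K=[-R,R]^n$, and let $\chi\in C_c^\infty(\mathbb R^n)$ equal $1$ on $K$. The time-$t$ flows of the $n$ fields $-\chi x_i\partial_i$ are slides. Their composition maps $K$ to $e^{-t}K$, which lies in a fine set for large $t$. By (3), (5) and Step 2,

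$$c(K)\le\sigma+n2^n(\tau+4\sigma).$$

Letting $R\to\infty$ proves the proposition. ∎

## 4. The cost of cubes and arcs

From now on $\ell(g)=\operatorname{dist}(\mathrm{id},g)$ for an $A$-norm. The next lemma uses conjugation by contractions, as in [BM]. We contract one dyadic scale at a time and shrink the support of the velocity at each step.

**Lemma 2.** *Let $s<1+n/p$, and let $K_0\subset M$ be compact. For all sufficiently small $\rho>0$, every $E\subset K_0$ has a finite open cover $(U_i)$ with*

$$\sum_i c(U_i)\le C\rho^{1-s}\operatorname{vol}(N_{C\rho}E)^{1/p}.$$

*The constant $C$ and the threshold for $\rho$ are independent of $E$.*

**Proof.** Work in a fixed compact part of a chart. Let $Z$ be a finite set for which the cubes $z+\rho(-1,1)^n$, $z\in Z$, are disjoint. Put $U=\bigcup_{z\in Z}(z+\rho(-\frac34,\frac34)^n)$. We claim that

$$c(U)\le C(\#Z)^{1/p}\rho^\omega.\tag{6}$$

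Fix a smooth field $v$ supported in $(-1,1)^n$, with $v(x)=-(\log2)x$ on $[-\frac34,\frac34]^n$. By (2), the field

$$v_r(x)=\sum_{z\in Z}r\,v((x-z)/r),\qquad r\le\rho,$$

has norm at most $C(\#Z)^{1/p}r^\omega$. Its time-one flow contracts each cube $z+r[-\frac34,\frac34]^n$ by the factor $1/2$.

Apply these flows successively for $r=\rho,\rho/2,\dots,2^{1-j}\rho$. The resulting map $h_j$ contracts each component of $U$ by the factor $2^{-j}$. Since $\omega>0$,

$$\ell(h_j)\le C(\#Z)^{1/p}\rho^\omega\qquad\text{for all }j.$$

Let $g\in G(U)$ be generated by fields $u_t$ supported in $U$. Then $h_jgh_j^{-1}$ is generated by the fields that equal $2^{-j}u_t(z+2^j(x-z))$ on the contracted cubes and vanish elsewhere. By (2), their norms are at most $C_u2^{-j\omega}$. Letting $j\to\infty$ in

$$\ell(g)\le2\ell(h_j)+\ell(h_jgh_j^{-1})$$

gives (6).

Now cover $K_0$ by finitely many compact pieces of charts. In each chart take those cubes $z+\rho(-\frac34,\frac34)^n$, $z\in\rho\mathbb Z^n$, that meet the corresponding piece of $E$. There are at most $C\rho^{-n}\operatorname{vol}(N_{C\rho}E)$ of them. Divide them into $2^n$ parity classes and apply (6) to each class. Since $\omega-n/p=1-s$, this gives the stated bound. ∎

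The next proof drags an endpoint along an arc, as in the one-dimensional argument of [BHP].

**Lemma 3.** *If $A\not\subset L^\infty$, then $\tau=0$.*

**Proof.** There are smooth $f\in A$ with $f(0)=1$ and arbitrarily small norm. Otherwise translation invariance and mollification would give $A\subset L^\infty$.

It suffices to treat one arc $\Gamma$, with endpoints $a,b$. Let $\varepsilon>0$. Since $s\le n/p$, estimate (6) provides a neighbourhood $U$ of $b$ with $c(U)<\varepsilon$.

Choose a compactly supported field $Y$ with $Y(b)=0$ that is nonzero, tangent to $\Gamma$ and directed towards $b$ on $\Gamma\setminus\{b\}$. Its integral curve $\gamma$ from $a$ satisfies $\gamma([0,\infty))=\Gamma\setminus\{b\}$. Choose $T$ with $\gamma([T,\infty))\subset U$.

Take finitely many charts $\kappa_i$ and smooth functions $\chi_i$, compactly supported in their domains, with $\sum\chi_i^2=1$ on $\Gamma$. Put

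$$f_t(x)=\sum_i\chi_i(\gamma(t))\,\chi_i(x)\,f\big(\kappa_i(x)-\kappa_i(\gamma(t))\big).$$

For $0\le t\le T$ we have $f_t(\gamma(t))=1$ and $\|f_tY\|\le C\|f\|_A$, with $C$ independent of $f$ and $t$.

The flow $h_t$ of $f_tY$ fixes $b$ and sends $a$ to $\gamma(t)$. It preserves the $Y$-orbit of $a$ and the order on that orbit. Hence $h_T(\Gamma)\subset U$, and (3) gives

$$c(\Gamma)\le\varepsilon+2CT\|f\|_A.$$

Let $\|f\|_A\to0$, and then $\varepsilon\to0$. ∎

Combining Proposition 1 with Lemmas 2 and 3 gives the following estimate. If $A\not\subset L^\infty$, then every ball system $W\subset K_0$ satisfies

$$c(W)\le C\rho^{1-s}\operatorname{vol}(N_{C\rho}W)^{1/p}\qquad\text{for all small }\rho,\tag{7}$$

with $C$ independent of $W$ and $\rho$.

## 5. Concentration at order one

When $s=1$, estimate (7) makes only ball systems of small volume cheap. We now show that, for $q>q_*$, almost all of a cube can be compressed into small volume at small cost. The construction is modelled on the classical construction of singular measures by Riesz products.

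Identify a chart with $\mathbb R^n$ and put $Q=(0,1)^n$.

**Lemma 4.** *Let $n\ge2$, $s=1$ and $q>q_*$. For every $\eta>0$ there are $h\in G$ and an increasing diffeomorphism $\Phi$ of $[0,1]$ such that*

$$\ell(h)<\eta,\qquad\int_0^1\sqrt{\Phi'}<\eta,\qquad h(x)=(x_1,\Phi(x_2),x_3,\dots,x_n)\ \text{ on }Q.$$

**Proof.** Fix a nonzero $w\in C_c^\infty((0,1))$ with $|w'|\le1/2$, and put $c_0=\frac1{16}\int(w')^2$. Choose a positive integer $T$ with $e^{-c_0T}<\eta$. Let $N,L$ be positive integers and let $\varepsilon\in(0,1]$, subject to

$$N\varepsilon^2/L=T.$$

These three parameters will be chosen at the end.

*Step 1: the isotopy.* For $r>0$ with $1/(Lr)\in\mathbb N$, let $\mathcal I_r$ consist of the intervals $[mLr,mLr+r]$, for integers $0\le m<1/(Lr)$. For $t\in[0,1]$ define a diffeomorphism of $\mathbb R$ by

$$\psi_{r,t}(z)=z+t\varepsilon r\,w((z-a)/r)\qquad\text{on }[a,a+r]\in\mathcal I_r,$$

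and by the identity elsewhere. We will choose $r_1,\dots,r_N$ successively, and set

$$\Phi_{0,t}=\mathrm{id},\qquad\Phi_{j,t}=\Phi_{j-1,t}\circ\psi_{r_j,t}.$$

We usually suppress $t$. The velocities $V_j=\partial_t\Phi_j\circ\Phi_j^{-1}$ satisfy

$$V_j-V_{j-1}=(\Phi_{j-1}'\,b_j)\circ\Phi_{j-1}^{-1},\qquad b_j:=\partial_t\psi_{r_j}\circ\psi_{r_j}^{-1}.$$

Let $\mathcal J_j=\{\Phi_{j-1}(I):I\in\mathcal I_{r_j}\}$, the intervals of *generation* $j$. Then $V_j-V_{j-1}=\sum_{J\in\mathcal J_j}v_J$, where $v_J$ is supported in the interior of $J$.

Define $k(J)$ by $2^{-k(J)-1}<|J|\le2^{-k(J)}$. Let $J^*$ be the closed $2^{1-k(J)}$-neighbourhood of $J$.

*Step 2: choice of scales.* Given $r_1,\dots,r_{j-1}$, we claim that every sufficiently small admissible $r_j$ has the following properties for all $t\in[0,1]$.

1. $|v_J^{(i)}|\le C\varepsilon|J|^{1-i}$ for $J\in\mathcal J_j$ and $i=0,1,2$, where $C$ depends only on $w$.
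2. The numbers $k(J)$ in generation $j$ exceed all those in earlier generations. If $J_1,J_2\in\mathcal J_j$ and $J_1^*\cap J_2^*\ne\emptyset$, then $|k(J_1)-k(J_2)|\le1$.
3. $\int_0^1(\Phi_{j,t}')^2\le e^{j\varepsilon^2/L}$ and $\int_0^1(\Phi_{j,1}')^{1/2}\le e^{-c_0j\varepsilon^2/L}$.
4. $\sum_{J\in\mathcal J_j}|J|^2\le2e^Tr_j/L$.

Write $\Psi=\Phi_{j-1}$, $b=b_j$ and $r=r_j$. The smooth family $\Psi$ is already fixed. All limits below are taken as $r\to0$ and are uniform in $t$ and in the intervals.

For $J=\Psi(I)$ we have $|J|/(r\Psi')\to1$ on $I$. Since $\Psi'$ is bounded above and below and is uniformly continuous, property 2 follows.

We have $|b^{(i)}|\le C\varepsilon r^{1-i}$ for $i\le2$. On $I$,

$$v_J\circ\Psi=\Psi'b,\qquad v_J'\circ\Psi=b'+\frac{\Psi''}{\Psi'}b,\qquad v_J''\circ\Psi=\frac1{\Psi'}\Big(b'+\frac{\Psi''}{\Psi'}b\Big)'.$$

The bounds for the terms containing $\Psi''$ or $\Psi'''$ carry an additional factor $O(r)$. This gives property 1.

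Next, $\psi_r\to\mathrm{id}$ uniformly, and $\psi_r'$ has period $Lr$ on $[0,1]$. Hence, for $\nu\in\{1/2,2\}$,

$$\int_0^1(\Phi_j')^\nu\longrightarrow\Big(1+\frac1L\int_0^1\big[(1+t\varepsilon w')^\nu-1\big]\Big)\int_0^1(\Psi')^\nu.$$

Recall that $\int w'=0$. For $\nu=2$, the factor in parentheses is at most $1+\varepsilon^2/(4L)<e^{\varepsilon^2/L}$. For $\nu=1/2$ and $t=1$, it is at most $1-c_0\varepsilon^2/L<e^{-c_0\varepsilon^2/L}$, because $\sqrt{1+x}\le1+x/2-x^2/16$ for $|x|\le1/2$. Property 3 follows by induction.

Finally, convergence of Riemann sums gives

$$r^{-1}\sum_J|J|^2\longrightarrow L^{-1}\int_0^1(\Psi')^2\le e^T/L,$$

which proves property 4.

*Step 3: the norm of the velocity.* Fix $\chi\in C_c^\infty(\mathbb R^n)$ equal to $1$ on $\overline Q$. Let $h$ be the time-one map of

$$u_t(x)=\chi(x)V_N(t,x_2)\,e_2.$$

Then $h$ has the required form with $\Phi=\Phi_{N,1}$, and property 3 gives $\int\sqrt{\Phi'}\le e^{-c_0T}<\eta$. It remains to estimate $\|u_t\|$.

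Fix $t$ and put $f_k(x)=\chi(x)\sum_{k(J)=k}v_J(x_2)$. By property 2, the intervals in this sum belong to one generation, so their interiors are disjoint. By property 1, estimate (1) applies with $a_k=C\varepsilon$.

Again by property 2, each point belongs to at most $2N$ of the sets $S_k$. Thus

$$\|u_t\|_{F^1_{p,q}}\le C\varepsilon N^{1/q}.\tag{8}$$

For the Besov norm, put $m_k=\sum_{k(J)=k}|J|$, so that $|S_k|\le Cm_k$. If $k$ occurs in generation $j$, put $\lambda_k=2^{-k}/r_j$. Counting intervals and using property 4 give, respectively,

$$m_k\le\frac{\lambda_k}{L},\qquad m_k\le2^{k+1}\sum_{J\in\mathcal J_j}|J|^2\le\frac{4e^T}{L\lambda_k}.$$

Hence $m_k\le4e^TL^{-1}\min(\lambda_k,\lambda_k^{-1})$. Summing a geometric series within each generation gives

$$\|u_t\|_{B^1_{p,q}}\le Ce^{T/p}\,\varepsilon L^{-1/p}N^{1/q}.\tag{9}$$

Both (8) and (9) also hold for $q=\infty$. Their constants are independent of $t,N,L,\varepsilon$.

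*Step 4: choice of parameters.* If $q>2$, take $L=1$ and $\varepsilon=(T/N)^{1/2}$, and let $N\to\infty$. Both bounds are $O(N^{1/q-1/2})$.

In the remaining case $A$ is a Besov space with $q>p$. Take $\varepsilon=1$ and $N=TL$, and let $L\to\infty$. Then (9) is $O(L^{1/q-1/p})$.

In either case $\ell(h)<\eta$ eventually. ∎

## 6. Proofs of Theorems A and B

### Positivity

We recall the arguments of [BBHM] and [MM]. Let $g\ne\mathrm{id}$. Choose a nonzero $f\in C_c^\infty(M)$, supported in a chart, with $g(\operatorname{supp}f)\cap\operatorname{supp}f=\emptyset$. Let $g_t$ be any path from the identity to $g$, with velocity $u_t$.

If $A\subset L^\infty$, then $|\partial_tf(g_t(x))|\le C_f\|u_t\|$. Taking $x$ with $f(x)\ne0$ gives $\ell(g)\ge|f(x)|/C_f>0$.

If $A\subset W^{1,1}_{\rm loc}$, then

$$\Big|\frac d{dt}\int_M f\cdot(f\circ g_t^{-1})\Big|=\Big|\int_M(f\circ g_t^{-1})\operatorname{div}(fu_t)\Big|\le C_f\|u_t\|.$$

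The integral being differentiated changes from $\int f^2$ to $0$, so again $\ell(g)>0$.

By the embeddings in Section 2, one of these two cases applies whenever a condition in the table fails. It remains to prove vanishing when both conditions hold. This will also show that neither embedding holds in that case.

### Vanishing

Assume that both conditions hold. If $n=1$, every ball has cost at most $\tau=0$. If $s<1$, letting $\rho\to0$ in (7) shows that every relatively compact ball has cost zero. In both cases fragmentation gives $\ell\equiv0$.

Now let $n\ge2$, $s=1$ and $q>q_*$. By fragmentation it suffices to prove $\ell=0$ on $G(Q)$, for $Q$ as in Section 5.

The group $G(Q)$ is generated by slides supported in $Q$. To see this, subdivide an isotopy, so that it suffices to treat $f$ that is $C^1$-close to the identity. The maps $F_i=(f_1,\dots,f_i,x_{i+1},\dots,x_n)$ are then diffeomorphisms, and $f$ is the product of the slides $F_iF_{i-1}^{-1}$.

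After permuting coordinates, we need only consider a slide $g$ in the $x_1$-direction.

For open $E\subset(0,1)$, put $Q_E=\{x\in Q:x_2\in E\}$. A compact subset of $Q_E$ meets only finitely many of its components, which are boxes. Apply (7) to their union and let $\rho\to0$. This gives

$$c(Q_E)\le C|E|^{1/p},\tag{10}$$

with $C$ independent of $E$.

Take $h$ and $\Phi$ from Lemma 4. The open sets $E_1=\{\Phi'<4\}$ and $E_2=\{\Phi'>1\}$ cover $(0,1)$, and

$$|\Phi(E_1)|=\int_{E_1}\Phi'\le2\eta,\qquad |E_2|\le\eta.$$

Let $\theta(x_2),\,1-\theta(x_2)$ be a smooth partition of unity on $(0,1)$ subordinate to this cover. Since $g$ is compactly supported in $Q$, formula (4) defines $g_\theta$. The isotopies $g_{t\theta}$ and $g_{\theta+t(1-\theta)}g_\theta^{-1}$ show that

$$g_\theta\in G(Q_{E_1}),\qquad gg_\theta^{-1}\in G(Q_{E_2}).$$

Since $h(Q_{E_1})=Q_{\Phi(E_1)}$, estimates (3) and (10) yield

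$$\ell(g)\le2\eta+C(2\eta)^{1/p}+C\eta^{1/p}.$$

Letting $\eta\to0$ proves Theorem A. ∎

### Proof of Theorem B

For each $\varepsilon>0$, the assumption on $a$ gives

$$\|u\|\le\varepsilon\|u\|_{H^1}+C_\varepsilon\|u\|_{H^{1/2}}.$$

In particular the norm is dominated by the $H^1$ norm. Since $H^1\not\subset L^\infty$ for $n\ge2$, Lemma 3 gives $\tau=0$.

The covers and paths constructed in Lemma 2 do not depend on $A$. Estimate their lengths in both $H^1$ and $H^{1/2}$. For any bounded ball $W$, Proposition 1 then gives

$$c(W)\le C_W(\varepsilon+C_\varepsilon\rho^{1/2}).$$

Let $\rho\to0$ and then $\varepsilon\to0$. Fragmentation finishes the proof. ∎

## 7. Proof of Theorem C

Now $M$ is closed and $n\ge2$.

### Infinite diameter

Suppose $s\ge1+n/p$. As in [BM], the obstruction is change of volume. Normalize $\operatorname{vol}M=1$.

We have $A\subset B^{1+n/p}_{p,\infty}$. So, in charts, the Littlewood–Paley pieces $d_k$ of the localizations of $\operatorname{div}u$ satisfy $\|d_k\|_p\le C2^{-kn/p}\|u\|$. Bernstein's inequality gives $\|d_k\|_\infty\le C\|u\|$. For a set $E$ of volume $v>0$, it follows that

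$$\int_E|\operatorname{div}u|\le C\|u\|\sum_{k\ge0}\min\big(v,\,v^{1-1/p}2^{-kn/p}\big)\le C\|u\|\,v\log(e/v).$$

Fix a small closed disc $E$. Along any path, $v(t)=\operatorname{vol}(g_tE)$ therefore satisfies

$$\Big|\frac d{dt}\log\log(e/v(t))\Big|\le C\|u_t\|.$$

Elements of $G$ can make the volume of $E$ arbitrarily small. Hence $\ell$ is unbounded.

Suppose instead that $A\subset L^\infty$ and $\pi_1(M)$ is infinite. We use displacement in the universal cover $\tilde M$, as in [MR]. Fix distinct $x,y\in M$ and lifts $\tilde x,\tilde y$. A lifted isotopy moves each point by at most a constant times its length. Different lifts of $g$ differ by deck transformations, which are isometries. Thus every lift $\tilde g$ satisfies

$$d(\tilde g\tilde x,\tilde g\tilde y)\le d(\tilde x,\tilde y)+C\ell(g).$$

The complement in $\tilde M$ of the fibre over $y$ is connected and unbounded. So we can push $x$ along a path avoiding $y$ whose lift ends arbitrarily far from $\tilde y$, using an isotopy that fixes $y$. The left side is therefore unbounded. This proves part 1.

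### Two reductions

Assume from now on that $s<1+n/p$. By Lemma 2, there is a fixed finite open cover $(U_i)$ of $M$ with $\sigma=\sum c(U_i)<\infty$. Proposition 1 shows that

$$\tau<\infty\quad\Longrightarrow\quad D:=\sup\{c(W):W\text{ is a ball system}\}<\infty.\tag{11}$$

We also have

$$\operatorname{diam}G\le2\sup_{x\in M}c(M\setminus\{x\}).\tag{12}$$

To prove (12), take an isotopy $g_t$ from the identity, with velocity $u_t$, and a point $x$. Since $n\ge2$, the curve $g_t(x)$ misses some point $y$. Choose a smooth $\chi$ equal to $1$ near the curve and $0$ near $y$. The flow $a_t$ of $\chi u_t$ agrees with $g_t$ on a fixed neighbourhood of $x$. Hence $a_1\in G(M\setminus\{y\})$ and $a_1^{-1}g_1\in G(M\setminus\{x\})$.

### Case (a)

Cover $S^n$ by two open caps $B_1,B_2$, each slightly larger than a hemisphere. Each can be moved into a small coordinate cube. Both therefore have finite cost, by (3) and (6).

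Let $K\subset S^n\setminus\{x\}$ be compact, and suppose $x\in B_1$. Some $h\in G(B_1)$ moves the compact set $S^n\setminus B_2$ into the nonempty open set $B_1\setminus K$. Then $h^{-1}(K)\subset B_2$, so

$$c(K)\le c(B_2)+2c(B_1).$$

The case $x\in B_2$ is symmetric. Now apply (12).

### Case (b)

Lemma 3 and (11) give $D<\infty$. Bounded fragmentation then gives $\operatorname{diam}G\le N(M)D$.

### Case (c)

Again $D<\infty$. Fix a smooth triangulation of $M$, with $(n-1)$-skeleton $\Sigma$. Then $W=M\setminus\Sigma$ is a ball system, and $\operatorname{vol}(N_\rho\Sigma)\le C\rho$. Let $Z$ consist of one point from each component of $W$.

Let $g\in G(M\setminus\{x\})$. By fragmentation, $g=g_1\cdots g_m$ with $g_i\in G(B_i)$, where the balls $B_i$ lie in a compact set $K\subset M\setminus\{x\}$.

Choose a ball $B$ containing the finite set $Z\cup\{x\}$. Since $B\setminus K$ is open and nonempty, some $h_0\in G(B)$ satisfies $h_0(K)\cap Z=\emptyset$.

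For any $\rho>0$, choose $h_1\in G(W)$ whose inverse contracts the compact set $M\setminus N_\rho\Sigma$ into the neighbourhood $M\setminus h_0(K)$ of $Z$. Then $h=h_1h_0$ satisfies

$$\ell(h)\le2D,\qquad h(K)\subset N_\rho\Sigma.$$

Applying (7) to the balls $h(B_i)$ gives $\ell(hg_ih^{-1})\le C\rho^{1-s+1/p}$. Consequently

$$\ell(g)\le4D+Cm\rho^{1-s+1/p}.$$

The exponent is positive and $m$ does not depend on $\rho$. Hence $\ell(g)\le4D$, and (12) gives $\operatorname{diam}G\le8D$.

### Case (d)

By (11) and bounded fragmentation, it suffices to prove the following lemma.

**Lemma 5.** *If $n\ge5$ and $\pi_1(M)$ is finite, then $\tau<\infty$.*

**Proof.** Choose $\delta>0$ such that every set of diameter less than $\delta$ lies in some $U_i$. Parametrize an arc system $\Gamma$ by an embedding $\gamma:P\to M$, where $P\subset\mathbb R$ is a finite disjoint union of compact intervals.

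*Step 1: a controlled contraction.* We construct a homotopy $H:P\times[0,1]\to M$ from $\gamma$ to a constant map. Its tracks $H(a,\cdot)$ will have a modulus of continuity independent of $a$ and $\Gamma$.

The universal cover $\tilde M$ is compact. Choose $\eta>0$ with $5\eta$ less than its injectivity radius, and choose a finite $\eta$-net in $\tilde M$. Let $\Lambda$ be the graph on this net that joins points at distance at most $3\eta$. Map its edges to minimizing geodesics, obtaining $\iota:\Lambda\to\tilde M$. Since $\tilde M$ is simply connected, we can fix a homotopy $F:\Lambda\times[0,1]\to\tilde M$ from $\iota$ to a constant map. None of these choices depends on $\Gamma$.

Lift $\gamma$ to $\tilde\gamma$. Subdivide $P$ so that the images of the pieces have diameter less than $\eta$, and choose net points within $\eta$ of their endpoints. Joining consecutive net points gives a continuous map $\lambda:P\to\Lambda$ with $d(\tilde\gamma(a),\iota\lambda(a))\le5\eta$.

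First move $\tilde\gamma(a)$ to $\iota\lambda(a)$ along the unique short geodesic, at constant speed. Then follow $F(\lambda(a),\cdot)$. Let $H$ be the projection of this homotopy to $M$. Uniform continuity of $F$ gives the required modulus of continuity.

In particular, there is an integer $k$, independent of $\Gamma$, such that all sets $H(\{a\}\times[\frac{j-1}k,\frac jk])$ have diameter less than $\delta/4$.

*Step 2: an embedded strip.* Since $n\ge2\cdot2+1$, the relative Whitney approximation and embedding theorems allow us to approximate $H$ uniformly by a smooth embedding $e$ with $e(\cdot,0)=\gamma$. We may thus assume that $e(P\times\{1\})$ and all sets $e(\{a\}\times[\frac{j-1}k,\frac jk])$ have diameter less than $\delta/2$.

The normal bundle of $e$ is trivial. A tubular neighbourhood therefore provides coordinates $(a,t,z)\in\mathbb R\times\mathbb R\times\mathbb R^{n-2}$ near its image.

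*Step 3: moving along the strip.* For $1\le j\le k$, choose a cutoff $\zeta_j(t,z)$ equal to $1$ on $[\frac{j-1}k,\frac jk]\times\{0\}$ and supported very close to this segment. Choose $\beta_1,\beta_2$ with sum $1$ on $P$, each supported in a finite disjoint union of very short open intervals meeting $P$.

Each field $\beta_i(a)\zeta_j(t,z)\partial_t$ is then supported in a finite disjoint union of open sets of diameter less than $\delta$. By (5), its flow maps satisfy $\ell\le\sigma$.

For fixed $j$ the two fields commute. The composition of their time-$1/k$ maps sends $(a,\frac{j-1}k,0)$ to $(a,\frac jk,0)$ for every $a\in P$. Composing over $j$ gives $h\in G$ with

$$\ell(h)\le2k\sigma,\qquad h(\Gamma)=e(P\times\{1\}).$$

The last set lies in one $U_i$. By (3), $c(\Gamma)\le(4k+1)\sigma$, which is independent of $\Gamma$. ∎

This completes the proof of Theorem C. The Corollary follows from Theorems A and C, because for $p>1$ we have $W^{s,p}\subset L^\infty$ exactly when $sp>n$.
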